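# Expert Aggregation with Many Outcomes and Many Targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Zhang showed that, for a binary outcome, calibrated experts can be aggregated in polynomial time into a Blackwell-undominated expert that dominates a given target. They also gave an additive FPTAS for minimizing a proper loss. We strengthen both results. The search problem is solvable in polynomial time for an arbitrary number of outcomes. With several targets, it is polynomial if either the number of outcomes or the number of targets is bounded, and NP-hard when both are part of the input. For any fixed number of outcomes, we give a multiplicative FPTAS for every efficiently computable nonnegative proper loss, with any number of targets and an undominated output. Exact minimization is NP-hard already for the binary Brier loss.

## 1. Model and results

### 1.1 The model

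We use the model of [TZ1], with $d$ outcomes in place of two. There are $n$ states with a known prior $\lambda>0$. Write $\lambda(v)=\sum_i\lambda_iv_i$, and let $\Delta\subset\mathbb R^d$ be the probability simplex. In state $i$ the outcome has an unknown distribution $q_i\in\Delta$.

An *expert* is a finite list of nonzero vectors $v_h\in\mathbb R^n_+$ with sum $\mathbf 1$, together with reports $p_h\in\Delta$. In state $i$ it reports $p_h$ with probability $v_{h,i}$. It is *calibrated* if $\sum_i\lambda_iv_{h,i}q_i=\lambda(v_h)p_h$ for all $h$. Vectors with equal reports can be merged, and input experts are given in merged form.

The input contains any number of calibrated experts. Let $S$ be the span of their vectors, and put
$$r=\dim S,\qquad K=S\cap\mathbb R^n_+,\qquad P=\{v\in K:\lambda(v)=1\}.$$
On $S$, the linear map $Tv=\sum_i\lambda_iv_iq_i$ is determined by the input. As in [TZ1, §3], an expert is *constructible* if $v_h\in K$ and $p_h=Tv_h/\lambda(v_h)$ for all $h$.

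The *law* of an expert is $\sum_h\lambda(v_h)\delta_{p_h}$. A law $\mu$ *(Blackwell) dominates* $\nu$, written $\mu\succeq\nu$, if $\int\varphi\,d\mu\ge\int\varphi\,d\nu$ for every convex $\varphi$. For $d=2$ this is the integrated-CDF order of [TZ1].

The input also contains $k\ge1$ *targets* $\nu_1,\dots,\nu_k$. These are distributions on $\Delta$ with $m_1,\dots,m_k$ atoms, for example the laws of some input experts. A constructible expert is

- *feasible* if its law dominates every target;
- *undominated* if no constructible expert has a different law that dominates its law.

All data are rational, and $N$ denotes the bit length of the input.

A *nonnegative proper loss* is a function $L:\Delta\times[d]\to[0,\infty]$ with the following property. For $x\in\mathbb R^d_+$, put $L(p,x)=\sum_yx_yL(p,y)$, where $0\cdot\infty=0$. Then
$$H(x):=\min_{p\in\Delta} L(p,x)$$
is finite and, for $x\ne0$, attained at $p=x/\|x\|_1$. The expected loss of a constructible expert is $\sum_hH(Tv_h)$. Let OPT be its infimum over feasible experts.

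We call $L$ *computable* if a value $\hat L(p,y)\in\mathbb Q\cup\{\infty\}$ with $L\le\hat L\le(1+\varepsilon)L$ can be found in time polynomial in $1/\varepsilon$ and the size of $p$. Examples are the Brier loss $\|p-e_y\|_2^2$ and the log loss $-\log p_y$.

### 1.2 Previous results

Tang and Zhang [TZ1] treat $d=2$.

- Their Theorem 4.1 finds a feasible undominated expert in polynomial time.
- Their Theorem 5.1 finds a feasible expert of loss at most $\mathrm{OPT}+\varepsilon$ in time $\mathrm{poly}(N,1/\varepsilon)$. It applies to "regular" losses, for which $H$ has efficiently computable piecewise-linear upper approximations.

They extend both results to a fixed number of targets. Their search algorithm relies on integrated CDFs and a Stern–Brocot search, which are one-dimensional tools. Their hardness results concern only deterministic output experts.

In subsequent work [TZ2], they compare experts by garbling conditional on the *state*. They find a maximal refinement of one target in that order by splitting its vectors into extreme rays of $K$. That order corresponds to the injective map $Tv=(\lambda_iv_i)_i$. When $T$ is not injective, an expert made of extreme rays can still be dominated.

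I know of no earlier result for general multiclass outcomes, for simultaneous dominance of unboundedly many targets, or on exact or multiplicative optimization over randomized experts.

### 1.3 New results

**Theorem 1 (search).** In time $N^{O(\min(d,k))}$ one can decide whether a feasible expert exists. If one exists, the algorithm outputs a feasible undominated expert with at most $r+d\sum_j(m_j-1)$ reports.

In particular, the one-target problem is polynomial even when $d$ is part of the input. The search theorem of [TZ1] and the randomized refinement theorem of [TZ2] are both special cases. One can also test whether a given constructible expert is undominated: use its law as the only target and check whether the same law is returned.

**Theorem 2 (multiplicative approximation).** Suppose a feasible expert exists, and let $0<\varepsilon<1$. One can find a feasible, undominated expert of loss at most $(1+\varepsilon)\mathrm{OPT}$

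- **(a)** in time $(N/\varepsilon)^{O(d)}$, for any computable nonnegative proper loss and any $k$;
- **(b)** in time $N^{O(k+1/\varepsilon)}$, for the Brier loss and any $d$.

Part (a) remains informative when OPT is exponentially small, as can happen for rare events. It also implies the additive FPTAS of [TZ1]: apply it to the proper loss given by their piecewise-linear approximation, shifted by a constant to be nonnegative.

**Theorem 3 (hardness).** The following hold even when the prior is uniform and every target is the law of an input expert.

- **(a)** If both $d$ and $k$ are part of the input, deciding feasibility is NP-hard, even when every target has two atoms.
- **(b)** Let $d=2$, with one constant target and one other input expert. Exact minimization of the Brier loss is NP-hard. More generally, fix a nonnegative proper loss for which $h(t)=H(t,1-t)$ is $C^3$ near $1/2$ and $h''(1/2)<0$. Unless P = NP, no algorithm achieves additive or relative error $\varepsilon$ in time $\mathrm{poly}(N,\log(1/\varepsilon))$.
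- **(c)** If $d$ is part of the input, the Brier loss has no additive or multiplicative FPTAS unless P = NP, even with one constant target.

So, unless P = NP, Theorem 1 cannot be made polynomial in general, the FPTAS in Theorem 2(a) cannot be made exact, and the PTAS in Theorem 2(b) cannot be made an FPTAS. Section 7 adds a short strengthening of the deterministic inapproximability result of [TZ1].

**Method.** We absorb the targets into a lifted cone. We then decompose a point of that cone by a lexicographic version of Carathéodory's algorithm. Each round moves to a smaller face, which bounds the number of rounds for every $d$. The lexicographic objective and the labelling of vectors by target atoms generalize ideas of [TZ1]. Descent through faces is the classical idea behind algorithmic Carathéodory theorems [GLS].

## 2. Tools

For nonzero $x_1,x_2,\dots\in\mathbb R^d_+$, finitely many and with $\sum_h\|x_h\|_1=1$, put
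$$\mathrm{law}(x_h)=\sum_h\|x_h\|_1\,\delta_{x_h/\|x_h\|_1}.$$
A constructible expert has law $\mathrm{law}(Tv_h)$. We use two classical results.

**Blackwell's theorem [Bl].** We have $\mathrm{law}(x_h)\succeq\mathrm{law}(t_c)$ if and only if there are $\gamma_{hc}\ge0$ with $\sum_c\gamma_{hc}=1$ and $t_c=\sum_h\gamma_{hc}x_h$.

In particular, splitting vectors into nonnegative summands gives a dominating law. Since $H$ is homogeneous and superadditive, passing to a dominating law never increases the loss.

**Oracle linear programming [GLS, Lemma 6.2.4, Theorems 6.4.9 and 6.5.11].** For a rational polyhedron, a bound on the bit size of each generator gives a polynomial bound on the bit size of each defining inequality, and conversely. Given such a bound, exact linear optimization and exact separation are polynomial-time equivalent. With either oracle, a rational point of a polytope can be written as a convex combination of vertices in polynomial time.

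Order the points of $\mathbb R^d$ lexicographically. For distinct finitely supported laws, write $\mu>_{\rm lex}\nu$ if $\mu$ has more mass at the smallest point where their masses differ.

**Lemma 4.** If $\mu\succeq\nu$ and $\mu\ne\nu$, then $\mu>_{\rm lex}\nu$.

*Proof.* Let $A$ be the finite set of points where the masses differ, and let $p=\min A$. A convex combination of points greater than $p$ is greater than $p$, so $p\notin\mathrm{conv}(A\setminus\{p\})$. Choose an affine function $f$ with $f(p)=1$ and $f\le0$ on $A\setminus\{p\}$. Since $\max(f,0)$ is convex,
$$0\le\int\max(f,0)\,d(\mu-\nu)=\mu(\{p\})-\nu(\{p\}).$$
The right side is nonzero because $p\in A$. ∎

## 3. A lexicographic Carathéodory algorithm

Let $G\subset\mathbb Q^D$ be a finite set, possibly exponentially large, and let $C=\mathrm{cone}(G)$. Let $\pi:\mathbb R^D\to\mathbb R^d$ be a rational linear map with $\pi(G)\subseteq\Delta$.

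The *mass* $|u|=\sum_y(\pi u)_y$ is linear, and it is positive on $C\setminus\{0\}$. The *report* of a nonzero $u\in C$ is $\pi u/|u|$. Fix a rational $b\in C$ with $|b|=1$. A *decomposition* of $b$ is a finite list of nonzero $u_h\in C$ with sum $b$. Its law is $\mathrm{law}(\pi u_h)$.

**Proposition 5.** Some decomposition of $b$ with at most $\dim C$ parts has the $>_{\rm lex}$-greatest law among all decompositions of $b$. Given a bound on the bit size of the elements of $G$ and an oracle that maximizes linear functions over $G$, such a decomposition can be found in oracle-polynomial time.

*Proof.* **Construction.** We choose reports $p_1,p_2,\dots$ and positive masses $\alpha_1,\alpha_2,\dots$. We do not commit to the vectors that realize them until the end. After $\ell$ rounds, define
$$R_\ell=C\cap\Big\{b-\sum_{h\le\ell}u_h:\ u_h\in C,\ \pi u_h=\alpha_hp_h\Big\},$$
$$F_\ell=\{x\in C:\ sw-x\in C\text{ for some }w\in R_\ell,\ s\ge0\}.$$
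Thus $R_\ell$ is the set of all possible remainders. We have $R_0=\{b\}$, and the construction keeps $R_\ell$ nonempty.

The set $R_\ell$ is convex, so $F_\ell$ is a convex cone, and it contains $R_\ell$. If $x,x'\in C$ and $x+x'\in F_\ell$, then $x,x'\in F_\ell$. Hence $F_\ell$ is a face of $C$, and it is generated by $G\cap F_\ell$.

Every element of $R_\ell$ has mass $1-\sum_{h\le\ell}\alpha_h$. If this is zero, then $R_\ell=\{0\}$, and we stop with a decomposition of law $\mu=\sum_h\alpha_h\delta_{p_h}$. Otherwise $F_\ell\neq\{0\}$, and we set
$$p_{\ell+1}=\operatorname{lexmin}\{\pi x:\ x\in F_\ell,\ |x|=1\},\tag{1}$$
$$\alpha_{\ell+1}=\max\{\alpha:\ \exists\,u\in C,\ w\in R_\ell\text{ with }\pi u=\alpha p_{\ell+1},\ w-u\in C\}.\tag{2}$$

The minimum in (1) is attained at an element of $G$. The maximum in (2) is attained by compactness, so $R_{\ell+1}\ne\emptyset$. If $x$ attains (1) and $sw-x\in C$ with $w\in R_\ell$, then $s>0$, and $u=x/s$ shows that $\alpha_{\ell+1}>0$.

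**Termination.** Every element of $R_{\ell+1}$ has the form $w-u$, where $w\in R_\ell$, $u\in C$ and $\pi u=\alpha_{\ell+1}p_{\ell+1}$. If $s(w-u)-x\in C$ with $s\ge0$, then $sw-x\in C$. So $F_{\ell+1}\subseteq F_\ell$.

Suppose some $x\in F_{\ell+1}$ had $\pi x=p_{\ell+1}$. Then $s(w-u)-x\in C$ for some such $w,u$ and some $s>0$. The vector $u+x/s$ would contradict maximality in (2).

Therefore $F_{\ell+1}\subsetneq F_\ell$, and $p_1<p_2<\cdots$. Strictly nested faces have different dimensions, so there are at most $\dim C$ rounds.

**Optimality.** Suppose another decomposition has law $\mu'>_{\rm lex}\mu$. Merge its parts with equal reports. Let $p$ be the smallest point where the two laws differ, and let $p_1,\dots,p_\ell$ be the atoms of $\mu$ below $p$.

The parts with reports below $p$ have images $\alpha_1p_1,\dots,\alpha_\ell p_\ell$ under $\pi$. So the remaining parts sum to some $w\in R_\ell$. One of them, $u$, has report $p$ and mass $\mu'(\{p\})>0$. In particular, round $\ell+1$ took place.

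Since $w-u\in C$, we have $u\in F_\ell$, and (1) gives $p\ge p_{\ell+1}$. By the choice of $\ell$, it follows that $p=p_{\ell+1}$. Now (2) gives $\mu'(\{p\})=|u|\le\alpha_{\ell+1}=\mu(\{p\})$, a contradiction.

**Computing a round.** Consider the following lexicographic linear program in the variables $x,z,u_1,\dots,u_\ell,s$:
$$\begin{aligned}\operatorname{lexmin}\ (\pi x,s)\quad\text{subject to}\quad&x,z,u_1,\dots,u_\ell\in C,\qquad |x|=1,\\&x+z+\textstyle\sum_hu_h=sb,\qquad \pi u_h=s\alpha_hp_h\ \ (h\le\ell).\end{aligned}\tag{3}$$
Taking masses shows that $s\ge1$. Dividing by $s$ shows that a pair $(x,s)$ extends to a feasible solution exactly when $x\in C$, $|x|=1$, $s>0$, and $w-x/s\in C$ for some $w\in R_\ell$. The optimum of (3) is therefore $(p_{\ell+1},1/\alpha_{\ell+1})$.

The oracle solves linear optimization over $C$, so it gives separation for $C$ and hence for (3). We solve (3) by $d+1$ successive optimizations. Each optimal value is attained at a vertex of the same pointed polyhedron, so these values have size polynomial in the data of (3).

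**Bit sizes.** It remains to check that sizes do not compound over the rounds. Each $p_h$ lies in $\pi(G)$, so it has polynomial size. Consider the polytope
$$\Big\{(u_h,\beta_h)_{h\le\ell}:\ u_h\in C,\ \pi u_h=\beta_hp_h,\ b-\sum_hu_h\in C\Big\}.$$
It contains a point with $\beta=(\alpha_1,\dots,\alpha_\ell)$. If a point has $\beta_h=\alpha_h$ for all $h<j$, then (2) gives $\beta_j\le\alpha_j$.

So $(\alpha_1,\dots,\alpha_\ell)$ is the lexicographic maximum of $\beta$ on this polytope, and it is attained at a vertex. The defining inequalities have polynomial size and do not involve the $\alpha_h$. Hence the $\alpha_h$ have polynomial size, uniformly in $\ell$.

After the last round, one more linear program finds $u_h\in C$ with $\pi u_h=\alpha_hp_h$ and $\sum_hu_h=b$. ∎

## 4. Proof of Theorem 1

### 4.1 Absorbing the targets

Write $\nu_j=\mathrm{law}(t_{j1},\dots,t_{jm_j})$. For a *label* $a\in[m_1]\times\dots\times[m_k]$ and $v\in S$, define
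$$\Phi_a(v)=\big(v,\ (x_{jc})_{j\le k,\,c\le m_j}\big),\qquad x_{jc}=\begin{cases}Tv&\text{if }c=a_j,\\0&\text{otherwise.}\end{cases}$$
Put
$$G=\{\Phi_a(v):a\text{ a label},\ v\text{ a vertex of }P\},\qquad b=\big(\mathbf 1,(t_{jc})\big).$$
Then $C=\mathrm{cone}(G)=\sum_a\Phi_a(K)$.

Extend $T$ to a rational linear map on $\mathbb R^n$, and let $\pi$ apply $T$ to the first block. Then $\pi(G)\subseteq\Delta$ and $|b|=1$, and the elements of $G$ have size $\mathrm{poly}(N)$. Every point of $C$ satisfies $v\in S$ and $\sum_cx_{jc}=Tv$ for all $j$. Hence
$$\dim C\le r+d\sum_j(m_j-1).$$

**Lemma 6.**

1. The law of every feasible expert is the law of a decomposition of $b$.
2. If $b=\sum_h\Phi_{a^h}(v_h)$ with nonzero $v_h\in K$, then $(v_h)$ is a feasible expert, and it has the same law as this decomposition.

*Proof.* (1) Let $(v_h)$ be feasible. Blackwell's theorem gives a matrix $\gamma^j$ for each target $\nu_j$. Put
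$$u_h=\sum_a\Big(\prod_j\gamma^j_{h,a_j}\Big)\Phi_a(v_h)\in C.$$
The first block of $u_h$ is $v_h$, and its $(j,c)$ block is $\gamma^j_{hc}Tv_h$. So $\sum_hu_h=b$ and $\pi u_h=Tv_h$.

(2) The first block gives $\sum_hv_h=\mathbf 1$. The other blocks give $t_{jc}=\sum_{h:\,a^h_j=c}Tv_h$. By Blackwell's theorem, the expert dominates each $\nu_j$. ∎

### 4.2 The oracle

A linear function evaluated at $\Phi_a(v)$ has the form
$$w\cdot v+\sum_jy_{j,a_j}\cdot Tv,\qquad w\in\mathbb Q^n,\ y_{jc}\in\mathbb Q^d.$$
For a fixed label $a$, maximizing this is an explicit linear program over $P$. It therefore suffices to list a set of labels that contains an optimal one. One choice is the set of all $\prod_jm_j\le N^k$ labels.

For small $d$ we use cell enumeration, as Altschuler and Boix-Adserà do for Wasserstein barycenters [AB]. For $x\in\mathbb R^d$, let $a(x)_j$ be the smallest $c$ that maximizes $y_{jc}\cdot x$. If $(a,v)$ is optimal, then so is $(a(Tv),v)$.

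The label $a(x)$ is determined by the signs, in $\{-,0,+\}$, of the at most $N^2$ linear forms $(y_{jc}-y_{jc'})\cdot x$. An arrangement of $N^2$ hyperplanes in $\mathbb R^d$ has $N^{O(d)}$ faces, so only $N^{O(d)}$ sign vectors occur. We list them by inserting the forms one at a time and testing the three extensions of each current sign vector by linear programming.

An oracle call thus costs $N^{O(\min(d,k))}$ times a polynomial in the size of the query.

### 4.3 The algorithm

By Lemma 6, a feasible expert exists if and only if $b\in C$. We test this by separation.

If $b\in C$, Proposition 5 gives a decomposition $(u_h)$ with at most $\dim C$ parts and $>_{\rm lex}$-greatest law $\mu$. We output the first blocks of the $u_h$. They form a constructible expert with law $\mu$. By Lemma 4,

> $(*)$ if a decomposition of $b$ has law $\mu'\succeq\mu$, then $\mu'=\mu$.

*The output is feasible.* Split each $u_h$ into multiples of elements of $G$. The resulting law $\mu'$ dominates $\mu$, so $\mu'=\mu$ by $(*)$. By Lemma 6(2), $\mu'$ dominates every target.

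*The output is undominated.* A constructible expert with law $\mu'\succeq\mu$ is feasible by transitivity. By Lemma 6(1) and $(*)$, $\mu'=\mu$. ∎

## 5. Proof of Theorem 2

Call a finite set $Z\subset\Delta\cap\mathbb Q^d$ an *$\varepsilon$-menu* if for every vertex $v$ of $P$ there is $z\in Z$ with
$$L(z,Tv)\le(1+\varepsilon)H(Tv).$$

**Lemma 7.** Given an $\varepsilon$-menu $Z$, one can find a feasible undominated expert of loss at most $(1+\varepsilon)^2\,\mathrm{OPT}$. The time is $N^{O(\min(d,k))}$ times a polynomial in $1/\varepsilon$ and the bit size of $Z$.

*Proof.* Using the separation oracle for $C$, solve
$$\min\sum_{z\in Z}\hat L(z,\pi u_z)\quad\text{subject to}\quad u_z\in C,\quad\sum_zu_z=b.\tag{4}$$
An infinite coefficient $\hat L(z,y)$ is treated as the constraint $(\pi u_z)_y=0$.

We first bound the value of (4). Take any feasible expert and lift it by Lemma 6(1). Split the parts into multiples of elements $\Phi_a(v)$ of $G$, which does not increase the loss. Assign each piece to the menu item that serves its vertex $v$, and let $u_z$ be the sum of the pieces assigned to $z$. This solution of (4) costs at most $(1+\varepsilon)^2$ times the expert's loss. So the value of (4) is at most $(1+\varepsilon)^2\,\mathrm{OPT}$.

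Now take an optimal solution of (4). Split each $u_z$ into multiples of elements of $G$, using the Carathéodory algorithm of [GLS] on $\mathrm{conv}(G)$. By Lemma 6(2), this gives a feasible expert $g$. Since $H(x)\le\hat L(z,x)$ for all $z$ and $x$, the loss of $g$ is at most the value of (4).

Finally, run Theorem 1 with the law of $g$ as the only target. The output is undominated and dominates $g$. Hence it is feasible, and its loss is no larger. ∎

It remains to build small menus. The vertices of $P$ have polynomial size. So there is a computable $B=\mathrm{poly}(N)$ such that, for every vertex $v$, each nonzero coordinate of $Tv$ is at least $2^{-B}$.

We use a geometric grid, a standard device in multiobjective approximation [PY]. Put $J=\lceil1/\varepsilon\rceil$ and
$$\Gamma=\{0\}\cup\{2^{-i}(1+j/J):\ 1\le i\le B,\ 0\le j\le J\}\subset[0,1].$$
Every number in $\{0\}\cup[2^{-B},1]$ can be rounded up to an element of $\Gamma$ within a factor $1+\varepsilon$.

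**Part (a).** Let $Z=\{x/\|x\|_1:x\in\Gamma^d\setminus\{0\}\}$, which has $(N/\varepsilon)^{O(d)}$ elements. For a vertex $v$ and $p=Tv$, choose $x\in\Gamma^d$ with $p\le x\le(1+\varepsilon)p$ coordinatewise. Put $z=x/\|x\|_1$. Nonnegativity and properness give
$$L(z,p)\le L(z,x)\le L(p,x)\le(1+\varepsilon)L(p,p)=(1+\varepsilon)H(p).$$
So $Z$ is an $\varepsilon$-menu.

**Part (b).** For the Brier loss and $p,z\in\Delta$,
$$H(p)=1-\|p\|_2^2,\qquad L(z,p)=H(p)+\|z-p\|_2^2.$$
Let $Z$ consist of the points $(1-\hat\theta)e_y+\hat\theta\hat p$, where $y\in[d]$, $\hat\theta\in\Gamma$, and $\hat p$ is an average of $J$ unit vectors. Then $|Z|\le d^{J+1}|\Gamma|$.

Let $p=Tv$ for a vertex $v$. Let $p_y$ be its largest coordinate, and put $\theta=1-p_y$. Since $\|p\|_2^2\le p_y$, we have $\theta\le H(p)$. Write $p=(1-\theta)e_y+\theta p'$ with $p'\in\Delta$.

We use Maurey's sampling argument. The average of $J$ independent unit vectors drawn from $p'$ has expected squared distance at most $1/J$ from $p'$. So some $\hat p$ has $\|\hat p-p'\|_2^2\le\varepsilon$.

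Round $\theta$ up to $\hat\theta\in\Gamma$, and let $z\in Z$ be the corresponding point. Then
$$z-p=(\hat\theta-\theta)(\hat p-e_y)+\theta(\hat p-p'),$$
so
$$\|z-p\|_2^2\le\theta^2(\sqrt2\,\varepsilon+\sqrt\varepsilon)^2\le6\varepsilon H(p).$$
Thus $Z$ is a $6\varepsilon$-menu.

In both parts, Lemma 7 and a rescaling of $\varepsilon$ finish the proof. ∎

## 6. Proof of Theorem 3

All three parts use one reduction from 2-colourability of 3-uniform hypergraphs, which is NP-complete [Lo]. We are given triples $E\subseteq[t]$ and must decide whether some $\zeta\in\{\pm1\}^t$ is nonconstant on every triple.

### 6.1 The construction

Put $s=2t$. Let $x\in\mathbb R^M$ have coordinates $x_i$ for $i\in[s]$ and $x_{ij}$ for $1\le i<j\le s$. Create one state for each of the following affine functions, where $\sigma,\tau\in\{\pm1\}$:
$$v_{ij\sigma\tau}(x)=1+\sigma x_i+\tau x_j+\sigma\tau x_{ij},\qquad v_{E\sigma}(x)=1+\sigma\sum_{c\in E}x_{2c-1,2c}.$$
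Give these $n$ states the uniform prior. The map $x\mapsto v(x)\in\mathbb R^n$ is affine and injective, with $v(0)=\mathbf 1$ and $\lambda(v(x))=1$. The polytope $X=\{x:v(x)\ge0\}$ lies in $[-1,1]^M$ and has $0$ in its interior.

Each part of the theorem will choose nonzero vectors $W_1,\dots,W_s\in\mathbb Z^d$ with coordinate sum zero. Put $Wx=\sum_ix_iW_i$ and $\omega=\max_i\|W_i\|_\infty$, and let $p^\circ$ be the uniform distribution on $[d]$. For a rational $0<\kappa\le1/(4d\omega)$, define
$$q_{ij\sigma\tau}=p^\circ+\kappa(\sigma W_i+\tau W_j),\qquad q_{E\sigma}=p^\circ.$$
These points lie in the interior of $\Delta$. Summing over the signs gives
$$Tv(x)=p^\circ+\eta Wx,\qquad\eta=4\kappa(s-1)/n.$$
Any rational $\eta$ with $0<\eta\le(s-1)/(d\omega n)$ can be obtained in this way.

Choose a basis $w_1,\dots,w_M$ of $\mathbb R^M$ with every $Ww_c\ne0$, for example the vectors $e_i$ and $e_1+e_{ij}$. Rescale it so that $\pm w_c\in X$ and the numbers $\|Ww_c\|_1$ are distinct. Let $f_0$ be the input expert with vectors $v(\pm w_c)/(2M)$. Its reports $p^\circ\pm\eta Ww_c$ are distinct. Its vectors span $S=\mathrm{span}\,v(\mathbb R^M)$, so $P=v(X)$.

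It follows that **the constructible experts are exactly the finitely supported random vectors $\mathbf x\in X$ with mean zero**. The expert corresponding to $\mathbf x$ has vectors $\Pr[\mathbf x=x]\,v(x)$ and reports $p^\circ+\eta W\mathbf x$. Adding such experts to the input does not change $S$.

For $x\in X$, put $\delta_i=1-|x_i|$.

**Lemma 8.**

1. On $X$, we have $|x_{ij}-x_ix_j|\le2\min(\delta_i,\delta_j)$.
2. If the hypergraph is not 2-colourable, then $\sum_i\delta_i\ge2/3$ on $X$.
3. If it is 2-colourable, there are pairwise independent uniform signs $\xi_1,\dots,\xi_s$ such that $\mathbf x_i=\xi_i$ and $\mathbf x_{ij}=\xi_i\xi_j$ define a mean-zero random vector in $X$.

*Proof.* Let $\sigma$ be the sign of $x_i$, counting zero as positive. The two inequalities $v_{ij,-\sigma,\tau}(x)\ge0$ say that
$$|x_{ij}-\sigma x_j|\le\delta_i.\tag{5}$$
Also $|\sigma x_j-x_ix_j|\le\delta_i$. These two bounds, and the symmetric ones for $j$, prove (1).

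For (2), colour each vertex $c$ by the sign of $x_{2c-1,2c}$. Some triple $E$ is monochromatic, so $\sum_{c\in E}|x_{2c-1,2c}|\le1$. Hence $|x_{ij}|\le1/3$ for some pair $i<j$. By (5), $|x_{ij}|\ge1-\delta_i-\delta_j$, which proves (2).

For (3), let $\zeta$ be a proper colouring, and let $\rho_0,\dots,\rho_t$ be independent uniform signs. Put
$$\xi_{2c-1}=\rho_c,\qquad\xi_{2c}=\zeta_c\rho_0\rho_c.$$
Up to sign, these are distinct nonconstant monomials in the $\rho$'s. So they are uniform and pairwise independent, and $\mathbf x$ has mean zero. We have $v_{ij\sigma\tau}(\mathbf x)=(1+\sigma\xi_i)(1+\tau\xi_j)\ge0$. Finally, $\sum_{c\in E}\mathbf x_{2c-1,2c}=\rho_0\sum_{c\in E}\zeta_c=\pm1$, so $v_{E\sigma}(\mathbf x)\ge0$. ∎

### 6.2 Parts (a) and (c)

Take $d=2s$, $W_i=e_{2i-1}-e_{2i}$ and $\eta=(s-1)/(dn)$.

**Part (a).** For $i\in[s]$, let $f_i$ be the expert whose random vector is uniform on the two points $\pm e_i\in X$. Take $f_0,\dots,f_s$ as inputs and the laws of $f_1,\dots,f_s$ as targets.

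Suppose the hypergraph is 2-colourable. The vector in Lemma 8(3) satisfies $\mathbb E[W\mathbf x\mid\xi_i]=\xi_iW_i$. By Jensen's inequality, its expert dominates every $f_i$.

Conversely, $|x_i|=|p_{2i-1}-p_{2i}|/(2\eta)$ is a convex function of the report $p$. So a feasible expert has $\mathbb E|\mathbf x_i|\ge1$ for every $i$. Then all the $\delta_i$ vanish almost surely, and the hypergraph is 2-colourable by Lemma 8(2).

**Part (c).** Take $f_0$ and the constant expert as inputs, with the latter as the target. Every constructible expert is feasible, and its Brier loss is
$$1-\frac1d-2\eta^2\,\mathbb E\sum_i\mathbf x_i^2.$$
If the hypergraph is 2-colourable, then $\mathrm{OPT}=1-1/d-2\eta^2s$. Otherwise OPT is larger by at least $4\eta^2/3$, because $1-x_i^2\ge\delta_i$.

Since $\mathrm{OPT}\le1$ and $1/\eta$ is polynomially bounded, an FPTAS of either kind, run with $\varepsilon=\eta^2$, would decide 2-colourability.

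### 6.3 Part (b)

Take $d=2$ and $W_i=6^i(1,-1)$. The inputs are again $f_0$ and the constant expert, and the latter is the target. The reported probability of the first outcome is $\frac12+\eta Y$, where $Y=\sum_i6^ix_i$.

We linearize $Y^2$ using these geometric weights. This device comes from hardness proofs for quadratic programming with one negative eigenvalue; see [Ma] and the earlier [PV]. Put
$$V=\sum_{j=1}^s36^j,\qquad A(x)=V+2\sum_{i<j}6^{i+j}x_{ij}.$$
For $x\in X$, Lemma 8(1) gives
$$\begin{aligned}A(x)-Y^2&=\sum_j36^j(1-x_j^2)+2\sum_{i<j}6^{i+j}(x_{ij}-x_ix_j)\\&\ge\sum_j\delta_j\,6^j\Big(6^j-4\sum_{i<j}6^i\Big)\ \ge\ \frac15\sum_j36^j\delta_j\ \ge\ 7\sum_j\delta_j.\end{aligned}$$
Every mean-zero $\mathbf x$ has $\mathbb EA(\mathbf x)=V$. By Lemma 8(2) and 8(3), maximizing over constructible experts gives
$$\max\mathbb EY^2=V\ \text{ if the hypergraph is 2-colourable},\qquad\max\mathbb EY^2\le V-4\ \text{ otherwise}.\tag{6}$$

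The Brier loss is exactly $\frac12-2\eta^2\,\mathbb EY^2$. So it is NP-hard to decide whether $\mathrm{OPT}\le\frac12-2\eta^2V$.

For a general loss, put $c=-h''(1/2)/2>0$. We have $|Y|\le6^{s+1}$ and $\mathbb EY=0$. Take $\eta=c'\,6^{-3(s+1)}/n$, where $c'\in(0,1]$ is a sufficiently small rational constant depending only on the loss. By Taylor's theorem, every constructible expert then satisfies
$$\big|\,\text{loss}-h(1/2)+c\eta^2\,\mathbb EY^2\,\big|\le c\eta^2.$$

In the colourable case, an expert of loss at most $\mathrm{OPT}+c\eta^2$ therefore has $\mathbb EY^2\ge V-3$. This quantity can be computed exactly from the output, so by (6) it decides 2-colourability. The required accuracy has only polynomially many bits. Since $0\le\mathrm{OPT}\le h(1/2)$, the same argument applies to relative error. ∎

## 7. Deterministic outputs

An expert is *deterministic* if its merged vectors are $0/1$ vectors. Tang and Zhang rule out a PTAS for the best deterministic feasible expert [TZ1, Theorem 6.2]. Reweighting their gadget with a nonuniform prior gives a much larger gap, in sharp contrast with Theorem 2(a).

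**Proposition 9.** Fix $0<\gamma<1$. For $d=2$ and the Brier loss, it is NP-hard to approximate the best deterministic feasible expert within a factor $2^{N^{1-\gamma}}$. This holds with one constant target and one other input expert.

*Proof.* Take a Subset Sum instance with positive integers $a_1,\dots,a_m$ and goal $0<B<A=\sum_ia_i$. Let $\delta=2^{-t}$ with $t\ge4$. The states are $1,\dots,m,+,-$, with priors $\lambda_i=\delta/m$ and $\lambda_\pm=(1-\delta)/2$. The first outcome has probability $1/2$ in each state $i$, probability $1-\delta$ in state $+$, and probability $\delta$ in state $-$.

Obtain $w_i$ from $e_i+(a_i/B)e_+$ by subtracting a multiple of $\mathbf 1$ so that $\lambda(w_i)=0$. The first coordinate of $Tw_i$ is $\lambda_+(a_i/B)(1/2-\delta)\neq0$. Rescale so that $\|w_i\|_\infty\le1$ and the numbers $\|Tw_i\|_1$ are distinct. The input expert with vectors $(\mathbf 1\pm w_i)/(2m)$ has distinct reports, and its vectors span
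$$S=\Big\{v:\ \sum_ia_iv_i=Bv_++(A-B)v_-\Big\}.$$

A $0/1$ vector in $S$ with $v_+=v_-$ is $\mathbf 0$ or $\mathbf 1$. One with $v_+\ne v_-$ exists exactly when the Subset Sum instance is solvable.

If the instance is unsolvable, the only deterministic constructible expert is constant, and its loss is $1/2$. If it is solvable, a two-cell expert separates $+$ from $-$. Guessing the outcome from the cell errs with probability at most $2\delta$, so by properness this expert has loss at most $4\delta$.

The ratio between the two cases is at least $2^{t-3}$, while $N$ is at most $t$ times a polynomial in the size of the Subset Sum instance. Taking $t$ to be a sufficiently large polynomial in that size gives $t-3>N^{1-\gamma}$. ∎
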